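\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\XA}{(\underline{X},\underline{A})}
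\newcommand{\CF}{(C\underline{F},\underline{F})}
\newcommand{\CS}{(C\underline{S},\underline{S})}
\newcommand{\wt}{\widetilde}

\title[Postnikov decompositions of arbitrary polyhedral products]{Finite generalised Postnikov decompositions of arbitrary polyhedral products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the universal cover of a polyhedral product $Z_K\XA$, or any localisation of it at a set of primes, is a polyGEM. The pairs $(X_i,A_i)$ are arbitrary and nothing is assumed to be of finite type. This completes a characterisation due to Iriye, Kishimoto and Levi. We also prove that a simply-connected polyGEM of finite Lusternik--Schnirelmann category is a rational elliptic space, which removes the finite type hypothesis from a theorem of F\'elix, Halperin, Lemaire and Thomas. Finally, we determine when the polyhedral product itself is a retract of a space with a finite generalised Postnikov tower.
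\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a simplicial complex with vertex set $[m]=\{1,\dots,m\}$, and let $\XA=\{(X_i,A_i)\}_{i=1}^m$ be a family of pairs of spaces. The polyhedral product $Z_K\XA$ of Bahri, Bendersky, Cohen and Gitler \cite{BBCG} is a union of subproducts of $\prod_iX_i$, indexed by the simplices of $K$. Moment-angle complexes, Davis--Januszkiewicz spaces and classifying spaces of graph products of groups all arise in this way. A basic problem is to read off homotopical properties of $Z_K\XA$ from $K$ and the pairs.

Iriye, Kishimoto and Levi \cite{IKL} did this for the property that the universal cover is a retract of a space with a finite type generalised Postnikov tower of finite length. They assume that all the pairs are equal to one pair $(X,A)$, and that the components of the homotopy fibre $F$ of $A\to X$ are of finite type. They show that $Z_K(X,A)$ has the property exactly when $X$ has it and one of the following holds: $K$ is a simplex, $F$ is acyclic, or $K$ is flag and the components of $F$ are acyclic. They also give $p$-local and rational versions.

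In this paper we solve the problem in general. The pairs may be distinct, their homotopy fibres are unrestricted, the towers need not be of finite type, and their stages need not be principal.

Throughout, spaces are pointed and of CW homotopy type, the $(X_i,A_i)$ are pointed CW-pairs with $X_i$ connected, and every $\{i\}$ is a simplex of $K$. The letter $R$ denotes a subring of $\QQ$. We write $\wt Y$ for the universal cover of a connected space $Y$, and $\wt Y_R$ for its $R$-localisation.

A \emph{GEM} is a possibly infinite product of Eilenberg--MacLane spaces of abelian groups. A \emph{generalised Postnikov tower of length $l$} for $Y$ is a sequence $Y\simeq Y_l\to\dots\to Y_0\simeq *$ in which each $Y_j$ is the homotopy fibre of a map from $Y_{j-1}$ to a simply-connected GEM. We call it a \emph{finite tower} for short.

\begin{definition}\label{def-polyGEM}
The \emph{polyGEMs} form the smallest class of spaces that contains the GEMs, is closed under homotopy retracts, and has the following property: in a homotopy fibration whose base is in the class, the fibre is in the class if and only if the total space is.
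\end{definition}

This includes the polyGEMs of \cite{Fa}, \cite{FHLT} and \cite{CFFS}.

\begin{definition}\label{def-classes}
We consider the following classes of simply-connected spaces.
\begin{enumerate}
\item $\overline\F$ consists of those with finitely many non-trivial homotopy groups, and $\overline\K$ of those with finitely many non-trivial $k$-invariants.
\item $\overline\PP$ consists of the homotopy retracts of simply-connected spaces with a finite tower, and $\G$ of all simply-connected polyGEMs.
\item $\F_R$ and $\K_R$ consist of the members of $\overline\F$ and $\overline\K$ whose homotopy groups are finitely generated $R$-modules. The class $\PP_R$ is defined like $\overline\PP$, using only GEMs whose homotopy groups are finitely generated $R$-modules.
\item $\E_0$ consists of the \emph{rational elliptic spaces}, that is, rational spaces whose total rational homotopy and homology are finite dimensional.
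\end{enumerate}
\end{definition}

The classes studied in \cite{IKL} correspond to (3) for $R=\Z,\Z_{(p)},\QQ$ and to (4), applied to universal covers.

Let $F_i$ be the homotopy fibre of $A_i\to X_i$. For a minimal non-face $M$ of $K$, let
\[
W_M=\mathop{\ast}_{i\in M}F_i\simeq\Sigma^{|M|-1}\bigwedge_{i\in M}F_i .
\]
Our conditions involve only the homology of these joins.

\begin{definition}\label{def-nonface}
A minimal non-face $M$ of $K$ is
\begin{enumerate}
\item \emph{$R$-negligible} if $H_j(W_M;R)=0$ for all $j\ge2$;
\item \emph{$R$-spherical} if $\wt H_*(W_M;R)$ is a single copy of $\QQ$ in a degree at least $2$, and $M$ is disjoint from every other minimal non-face $M'$ with $\wt H_*(W_{M'};\QQ)\ne0$.
\end{enumerate}
\end{definition}

Lemma \ref{lem-kunneth} expresses the first condition in terms of the individual spaces $F_i$. We can now state the main theorem.

\begin{Th}\label{main}
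Let $K$ and $\XA$ be arbitrary, and put $Y=Z_K\XA$.
\begin{enumerate}
\item Let $\C$ be one of $\overline\F,\overline\K,\overline\PP,\G$ or, if $R=\QQ$, any class in Definition \ref{def-classes} with coefficient ring $\QQ$. Then $\wt Y_R\in\C$ if and only if $(\wt X_i)_R\in\C$ for all $i$ and every minimal non-face of $K$ is $R$-negligible or $R$-spherical.
\item Let $R\ne\QQ$ and let $\C$ be one of $\F_R,\K_R,\PP_R$. Then $\wt Y_R\in\C$ if and only if $(\wt X_i)_R\in\C$ for all $i$ and every minimal non-face of $K$ is $R$-negligible.
\item Suppose that the minimal non-faces $M_1,\dots,M_r$ are $R$-spherical and all others are $R$-negligible, where $r\ge0$. Then
\[
\wt Y_R\simeq B_1\times\dots\times B_r\times\prod_{i\notin M_1\cup\dots\cup M_r}(\wt X_i)_R,
\]
where $B_j$ is the total space of a homotopy fibration over $\prod_{i\in M_j}(\wt X_i)_R$ whose fibre is a rational sphere of dimension at least $2$.
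\end{enumerate}
\end{Th}

For equal pairs and $R=\Z$, part (2) shows that the main theorem of \cite{IKL} needs no hypothesis on $F$, and part (1) shows that towers of infinite type add exactly one case (Corollary \ref{cor-equal}). For distinct pairs the answer is quite different. Every simplicial complex can occur, even when no $F_i$ has acyclic components (Example \ref{ex-all}). We also obtain sharp bounds on the length of the tower (Corollary \ref{cor-length}).

Special cases of Theorem \ref{main} other than \cite{IKL} are known. For $\C=\E_0$ it extends the ellipticity criterion of Hao, Sun and Theriault \cite[Theorem 1.2]{HST}, which concerns path-connected pairs with rationally non-trivial fibres; see also \cite{FT,BBCG2,Kim}. Eldridge \cite[Section 3]{El} notes that rationally trivial fibres can be discarded when the pairs are simply-connected. The case in which $\wt Y$ is contractible is the asphericity problem studied by Davis and Kropholler \cite{Da,DK}.

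At a single prime, the condition on $K$ is detected by the $v_n$-periodic homotopy groups, which we recall in Section \ref{PolyGEMs}.

\begin{Th}\label{main-p}
Put $Y=Z_K\XA$. For a prime $p$ the following are equivalent:
\begin{enumerate}
\item $\wt Y\to\prod_i\wt X_i$ is an isomorphism in mod $p$ homology;
\item $Y\to\prod_iX_i$ is an isomorphism on $v_n$-periodic homotopy groups at $p$ for all $n\ge1$;
\item $H_j(W_M;\Fp)=0$ for all $j\ge2$ and all minimal non-faces $M$.
\end{enumerate}
Moreover, for $s\ge1$ the space $\Omega^s\wt Y$ is a polyGEM if and only if every $\Omega^s\wt X_i$ is a polyGEM and (3) holds for all primes.
\end{Th}

The proof in \cite{IKL} rests on a theorem of F\'elix, Halperin, Lemaire and Thomas \cite[Theorem 5.1]{FHLT}: a simply-connected polyGEM of finite type and finite LS category is mod $p$ acyclic. That theorem is proved through the depth of loop space homology. We use a different argument, which needs no finite type hypothesis and gives a complete answer for all spaces of finite category.

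\begin{Th}\label{main-cat}
Let $Y$ be a simply-connected space with $\cat Y<\infty$.
\begin{enumerate}
\item If $H_d(Y;\Fp)\ne0$ for some $d>0$, then the $v_n$-periodic homotopy groups of $Y$ at $p$ are non-zero for some $n$ with $1\le n\le d$.
\item The space $Y$ is a polyGEM if and only if it is a rational elliptic space.
\end{enumerate}
\end{Th}

The strategy for (1) is to compare a space with its lowest Eilenberg--MacLane section by means of results of Bousfield \cite{Bo}. We take it from Barthel, Heuts and Meier \cite[Proposition 4.1]{BHM}, who treat finite complexes. Their argument uses finite generation of homology, which is not available here. We use nilpotence of cup products in Morava $E$-theory instead. Ordinary cohomology would not serve, since Jiang \cite{Ji} has constructed a simply-connected polyGEM whose reduced mod $2$ cohomology is non-zero and consists of nilpotent elements.

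Our last result concerns the polyhedral product itself rather than its universal cover. Let $\N$ be the class of homotopy retracts of spaces with a finite tower, with no assumption of simple connectivity.

\begin{Th}\label{main-nil}
The space $Z_K\XA$ belongs to $\N$ if and only if all of the following hold:
\begin{enumerate}
\item $X_i\in\N$ for all $i$;
\item each $W_M$ has the homotopy type of a point, of $S^1$, or of a rational sphere of dimension at least $2$;
\item the minimal non-faces $M$ for which $W_M$ is not contractible are pairwise disjoint;
\item if $i$ lies in such a non-face, then $\pi_1(X_i)$ acts trivially on $\wt H_*(F_i;\QQ)$.
\end{enumerate}
\end{Th}

Section \ref{PolyGEMs} deals with polyGEMs and contains the proof of Theorem \ref{main-cat}. Section \ref{Polyhedral} collects standard facts on polyhedral products, and Section \ref{Cone} analyses the universal cover of $Z_K\CF$. Theorems \ref{main} and \ref{main-p} are proved in Section \ref{Main}, and Theorem \ref{main-nil} in Section \ref{Itself}.

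\section{PolyGEMs}\label{PolyGEMs}

\subsection{Closure properties}

We write $S^n_\QQ$ for the rational $n$-sphere.

\begin{lemma}\label{lem-closure}
Each class $\C$ in Definition \ref{def-classes} is contained in $\G$ and is closed under homotopy retracts and finite products. Suppose that $\C$ is one of $\overline\F,\overline\K,\overline\PP,\G,\F_\QQ,\K_\QQ,\PP_\QQ,\E_0$. If $S^n_\QQ\to T\to B$ is a homotopy fibration with $n\ge2$ and $B\in\C$, then $T\in\C$.
\end{lemma}

\begin{proof}
A space in $\overline\K$ is the product of a Postnikov section and a GEM, so it has a finite tower. A space with a finite tower is a polyGEM by induction on the length. Thus $\overline\F\subset\overline\K\subset\overline\PP\subset\G$, and the remaining classes lie in these. For $\overline\K$ and $\K_R$, closure under retracts and products follows from the naturality of $k$-invariants. For the other classes it is immediate, since a product of finite towers is a finite tower.

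The last claim is clear for $\overline\F,\F_\QQ,\G$, and follows from the Serre spectral sequence for $\E_0$. The map $\pi_j(T)\to\pi_j(B)$ is an isomorphism for $j>2n$, so in these degrees the $k$-invariants of $T$ are pulled back from those of $B$. This settles $\overline\K$ and $\K_\QQ$.

Finally, let $B$ be a retract of a simply-connected space $B'$ with a tower of length $l$. Pulling $T$ back along the retraction $B'\to B$ gives a simply-connected space $T'$ of which $T$ is a retract. The Moore--Postnikov factorisation of $T'\to B'$ consists of one or two principal fibrations, classified by maps to $K(\QQ,n+1)$ and, when $n$ is even, $K(\QQ,2n)$. Hence $T'$ has a tower of length at most $l+2$. This settles $\overline\PP$ and $\PP_\QQ$.
\end{proof}

\subsection{Two invariants}

Fix a prime $p$ and $n\ge1$. By \cite{HoS} there is a finite suspension $V$ of type $n$, whose reduced integral homology is a finite $p$-group, with a $v_n$ self-map $v\colon\Sigma^eV\to V$, $e>0$. The \emph{$v_n$-periodic homotopy groups} of $Y$ are
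\[
v_n^{-1}\pi_j(Y)=\operatorname*{colim}_t\,[\Sigma^{j+te}V,Y],\qquad j\in\Z .
\]
Their vanishing does not depend on the choice of $V$ and $v$; see \cite[Section 1]{BHM}. We call $Y$ \emph{aperiodic at $p$} if they vanish for all $n\ge1$.

A homotopy fibration gives a long exact sequence of periodic homotopy groups. By obstruction theory, $Y$ is aperiodic at $p$ if $\pi_j(Y)$ is uniquely $p$-divisible for all large $j$. Consequently $Y$, $\wt Y$ and $\wt Y_R$ have the same periodic homotopy groups at every prime that is not invertible in $R$.

The second invariant is the graded Lie algebra $L(Y)=\bigoplus_{j\ge1}\pi_j(\Omega Y)\otimes\QQ$, with the Samelson product. It is also the same for $Y$, $\wt Y$ and $\wt Y_R$.

\begin{lemma}\label{lem-invariants}
A polyGEM $Y$ is aperiodic at every prime, and $L(Y)$ is solvable.
\end{lemma}

\begin{proof}
If $te>\dim V$, then the iterate $v^t$ and its suspensions induce zero in reduced cohomology with any coefficients. Hence GEMs are aperiodic. Their Lie algebras are abelian. Both properties pass to retracts.

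Let $F\to T\to B$ be a homotopy fibration in which $B$ has both properties. By the long exact sequence, $F$ is aperiodic if and only if $T$ is. The sequence $L(F)\to L(T)\to L(B)$ is exact, so $L(T)$ is solvable if $L(F)$ is. The action of $\Omega B$ on $F$ shows that Whitehead products with classes coming from $\pi_*(\Omega B)$ vanish in $F$. Thus the kernel of $L(F)\to L(T)$ is central, and $L(F)$ is solvable if $L(T)$ is.
\end{proof}

\subsection{Spaces of finite category}

Let $K(n)$ be Morava $K$-theory at $p$, and let $E=\widehat{E(n)}$ be Morava $E$-theory in the form used in \cite{HS}. It is a $K(n)$-local, homotopy commutative ring spectrum. Its coefficient ring $E^*$ is a domain of characteristic zero, and $E^*/I_n=K(n)^*$, where $I_n=(p,v_1,\dots,v_{n-1})$. We use the following three results, in which $n\ge1$.

\begin{enumerate}
\item[(a)] An $n$-connected space whose homotopy groups are $p$-power torsion, and whose $v_i$-periodic homotopy groups vanish for $1\le i\le n$, is $K(n)$-acyclic. This is a special case of \cite[Proposition 3.4]{BHM}, and rests on \cite{Bo}. See \cite{BHS} for refinements.
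\item[(b)] The module $K(n)_*K(\Z/p^j,n)$ is concentrated in even degrees and has rank $p^j$ over $K(n)_*$. The inclusions $\Z/p^j\subset\Z/p^{j+1}$ induce monomorphisms of these modules. See \cite[Sections 11 and 12]{RW}, and \cite[Appendix]{JW} for $p=2$.
\item[(c)] If $K(n)^*B$ is concentrated in even degrees, then so is $E^*B$. In that case $E^*B$ is the $I_n$-adic completion of a free $E^*$-module, and $E^*B/I_n=K(n)^*B$. See \cite[Propositions 2.5 and 8.4]{HS}.
\end{enumerate}

\begin{lemma}\label{lem-EM}
If $A$ is a non-zero $p$-power torsion abelian group, then $\wt E^*K(A,n)$ contains a non-nilpotent element.
\end{lemma}

\begin{proof}
Put $B=K(\Z/p,n)$ and $B_\infty=K(\Z/p^\infty,n)$. By (b) and (c), $E^*B$ is even and free of rank $p$ over $E^*$. The K\"unneth isomorphism therefore makes it a commutative Hopf algebra. Forget the grading and extend scalars to the fraction field of $E^*$. The result is a finite dimensional commutative Hopf algebra over a field of characteristic zero, which is reduced by Cartier's theorem. Hence $E^*B$ has no non-zero nilpotent elements.

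Passing to the colimit in (b), we see that $K(n)_*B_\infty$ is even and that $K(n)_*B\to K(n)_*B_\infty$ is injective. Dually, $K(n)^*B_\infty\to K(n)^*B$ is surjective. By (c) there is a class $x\in\wt E^*B_\infty$ with non-zero restriction to $B$. This restriction is not nilpotent.

The group $A$ contains a copy of $\Z/p$. Since $\Z/p^\infty$ is injective, the inclusion $\Z/p\to\Z/p^\infty$ extends over $A$. Thus $B\to B_\infty$ factors through $K(A,n)$, and the pullback of $x$ to $K(A,n)$ is not nilpotent.
\end{proof}

\begin{proposition}\label{prop-nonnilpotent}
Let $Y$ be simply-connected, with $H_d(Y;\Fp)\ne0$ for some $d>0$. Suppose that $v_i^{-1}\pi_*(Y)=0$ for $1\le i\le d$. Then, for some $n$ with $1\le n\le d$, the reduced height $n$ Morava $E$-cohomology of $Y$ contains a non-nilpotent element.
\end{proposition}

\begin{proof}
Let $T$ be the homotopy fibre of the localisation $Y\to Y[1/p]$. It is connected, and its homotopy groups, including $\pi_1(T)$, are abelian and $p$-power torsion. Since $Y[1/p]$ is aperiodic at $p$, we have $v_i^{-1}\pi_*(T)=0$ for $1\le i\le d$. The fibre $\Omega(Y[1/p])$ of $T\to Y$ is connected and mod $p$ acyclic. So $T\to Y$ is an isomorphism in mod $p$ homology, and hence in $K(n)$-homology for all $n\ge1$.

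Let $n$ be the least integer such that $A=\pi_n(T)$ is non-zero. Since $H_d(T;\Fp)\ne0$, it exists and $1\le n\le d$. The homotopy fibre of $T\to K(A,n)$ satisfies the hypotheses of (a), so it is $K(n)$-acyclic. Hence both maps in
\[
Y\longleftarrow T\longrightarrow K(A,n)
\]
are isomorphisms in $K(n)$-homology. As $E$ is $K(n)$-local, they induce a multiplicative isomorphism $\wt E^*Y\cong\wt E^*K(A,n)$. Now apply Lemma \ref{lem-EM}.
\end{proof}

We turn to the rational case. Write $\cat_0$ for rational category, so that $\cat_0Y\le\cat Y$. We use three results on simply-connected spaces.

\begin{enumerate}
\item[(d)] If $Y'\to Y$ is injective on rational homotopy groups, then $\cat_0Y'\le\cat_0Y$. This is the mapping theorem \cite[Theorem 28.6]{FHT}.
\item[(e)] If $Y$ has finite rational type and $\cat_0Y<\infty$, then every solvable ideal of $L(Y)$ is finite dimensional. See \cite{FHJLT} or \cite[Section 36]{FHT}.
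\item[(f)] If $\pi_*(Y)\otimes\QQ$ is finite dimensional and $\cat_0Y<\infty$, then $H_*(Y;\QQ)$ is finite dimensional and
$\dim\pi_{\mathrm{even}}(Y)\otimes\QQ\le\dim\pi_{\mathrm{odd}}(Y)\otimes\QQ\le\cat_0Y$. See \cite[Section 32]{FHT}.
\end{enumerate}

\begin{proposition}\label{prop-solvable}
Let $Y$ be simply-connected, with $\cat Y=c<\infty$ and $L(Y)$ solvable. Then $\dim\pi_*(Y)\otimes\QQ\le2c$, and $H_*(Y;\QQ)$ is finite dimensional.
\end{proposition}

\begin{proof}
Represent finitely many given elements of $\pi_*(Y)$ by a map from a finite wedge of simply-connected spheres. For $j=2,3,\dots$ in turn, attach $(j+1)$-cells to the source to kill the kernel on $\pi_j$, and extend the map over them. Finitely many cells suffice at each stage, because the homotopy groups of a finite simply-connected complex are finitely generated. We obtain a simply-connected complex $Y'$ of finite type and a map $Y'\to Y$. This map is injective on homotopy groups, and its image contains the given elements.

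By (d), $\cat_0Y'\le c$. The Lie algebra $L(Y')$ embeds in $L(Y)$, so it is solvable. By (e) it is finite dimensional, and by (f) its dimension is at most $2c$. The given elements were arbitrary, so $\dim\pi_*(Y)\otimes\QQ\le2c$. Now apply (f) to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-cat}]
If $\cat Y=c$, then any product of $c+1$ reduced classes vanishes in every multiplicative cohomology theory. So (1) follows from Proposition \ref{prop-nonnilpotent}.

If $Y$ is a polyGEM, then by (1) and Lemma \ref{lem-invariants} it is mod $p$ acyclic for every prime $p$. Being simply-connected, it is a rational space. It is elliptic by Lemma \ref{lem-invariants} and Proposition \ref{prop-solvable}. Conversely, $\E_0\subset\G$ by Lemma \ref{lem-closure}.
\end{proof}

\section{Basic properties of polyhedral products}\label{Polyhedral}

For $\sigma\subset[m]$ put $D(\sigma)=\prod_{i\in\sigma}X_i\times\prod_{i\notin\sigma}A_i$, regarded as a subspace of $\prod_iX_i$. Then
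\[
Z_K\XA=\bigcup_{\sigma\in K}D(\sigma).
\]
This space is connected, and its homotopy type depends only on $K$ and the homotopy types of the pairs. For $I\subset[m]$ let $K_I=\{\sigma\in K\mid\sigma\subset I\}$. In $Z_{K_I}\XA$ we use only the pairs indexed by $I$.

A \emph{minimal non-face} of $K$ is a subset of $[m]$ that is not a simplex, but all of whose proper subsets are. A complex is determined by its minimal non-faces, and it is \emph{flag} if they all have two elements. The minimal non-faces of $K_I$ are those of $K$ that lie in $I$. The following lemma is immediate from the definitions.

\begin{lemma}\label{lem-basic}
\begin{enumerate}
\item The inclusion by base points and the projection make $Z_{K_I}\XA$ a retract of $Z_K\XA$. In particular, each $X_i$ is a retract.
\item If $[m]=I_1\sqcup\dots\sqcup I_t$ and every minimal non-face lies in one of the parts, then $K=K_{I_1}*\dots*K_{I_t}$ and $Z_K\XA=\prod_jZ_{K_{I_j}}\XA$.
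\end{enumerate}
\end{lemma}

We replace each homotopy fibre $F_i$ by a CW-complex, and write $CF_i$ for its reduced cone.

\begin{proposition}\label{prop-fibration}
There is a homotopy fibration, natural for inclusions of complexes on $[m]$,
\[
Z_K\CF\to Z_K\XA\to\prod_iX_i .
\]
Its first map is injective on all homotopy groups, and the universal covers of the three spaces also form a homotopy fibration.
\end{proposition}

\begin{proof}
The fibration is \cite[Proposition 3.4]{IKL}. It is obtained by pulling back the product of the path fibrations of the $X_i$, which gives naturality. By Lemma \ref{lem-basic}(1) the second map is surjective on all homotopy groups, as observed in \cite{HST}. The long exact sequence therefore breaks into short exact sequences, and the remaining claims follow.
\end{proof}

Let $(P,Q)$ be a pointed CW-pair with $P$ contractible, and let $F$ be a pointed CW-complex. Collapsing the contractible subcomplex $F\times P\cup CF\times *$ gives a homotopy equivalence
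\begin{equation}\label{eq-join}
F\times P\cup CF\times Q\xrightarrow{\ \simeq\ }\Sigma F\wedge Q,
\end{equation}
which is natural in $(P,Q)$. By induction it gives $Z_{K_M}\CF\simeq W_M$ for each minimal non-face $M$. We identify these two spaces. In particular, $W_M$ is a retract of $Z_K\CF$.

Every suspension $W=\Sigma U$ splits as
\begin{equation}\label{eq-split}
W\simeq\Gamma\vee W^+ .
\end{equation}
Here $\Gamma$ is a wedge of circles, and $W^+$ is the wedge of the suspensions of the components of $U$. The space $W^+$ is a simply-connected suspension, and it carries the homology of $W$ in degrees at least $2$. We write $H_{\ge2}$ for homology in those degrees.

\begin{lemma}\label{lem-kunneth}
Let $M$ be a minimal non-face and $k$ a field.
\begin{enumerate}
\item $\wt H_*(W_M;k)=0$ if and only if $F_i$ is $k$-acyclic for some $i\in M$.
\item $H_{\ge2}(W_M;k)=0$ if and only if either some $F_i$ with $i\in M$ is $k$-acyclic, or $|M|=2$ and all components of both spaces $F_i$ are $k$-acyclic.
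\item $M$ is $R$-negligible if and only if the condition in (2) holds for $k=\QQ$ and for $k=\Fp$ whenever $p$ is not invertible in $R$.
\item If $M$ is $R$-spherical, then $W_M$ is simply-connected and $(W_M)_R\simeq S^n_\QQ$ for some $n\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the K\"unneth theorem, $\wt H_*(W_M;k)$ is $\bigotimes_{i\in M}\wt H_*(F_i;k)$ shifted up by $|M|-1$. This gives (1) and (2). Part (3) follows from the universal coefficient theorem for $W_M^+$. In (4) we have $H_1(W_M;R)=0$, so $\Gamma$ is a point in \eqref{eq-split}. Hence $(W_M)_R$ is a simply-connected Moore space for the group $\QQ$.
\end{proof}

\section{Properties of $Z_K\CF$}\label{Cone}

In this section the $F_i$ are arbitrary pointed CW-complexes, not necessarily connected, and $Z=Z_K\CF$. The subspaces $D(\sigma)$ are formed from the pairs $(CF_i,F_i)$.

\subsection{Invariance}

By \cite[Proposition 4.3]{IKL}, maps of the $F_i$ that become equivalences after suspension induce an equivalence on $Z$. We need a version for universal covers that works over one field at a time.

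\begin{proposition}\label{prop-invariance}
For each $i$, let $F_i'\subset F_i$ be a pointed subcomplex whose inclusion is a bijection on $\pi_0$. Put $Z'=Z_K(C\underline F',\underline F')$.
\begin{enumerate}
\item The inclusion $Z'\to Z$ is an isomorphism on fundamental groups.
\item If each inclusion $F'_i\to F_i$ is an isomorphism in homology with coefficients in a field $k$, then so is $\wt{Z'}\to\wt Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $q\colon\wt Z\to Z$ be the universal covering, and let $\sigma\in K$. Each component of $D(\sigma)$ contains a point of $D(\emptyset)$. Its fundamental group at that point is generated by loops that move a single coordinate $i$ within $F_i$. Such a loop contracts in $D(\{i\})$. Hence $q$ is a trivial covering over each component of $D(\sigma)$.

Let $D'(\sigma)\subset D(\sigma)$ be the corresponding subspace of $Z'$. It follows that $q^{-1}D'(\sigma)\to q^{-1}D(\sigma)$ is an isomorphism on $H_0$. Under the hypothesis of (2) it is an isomorphism on $H_*(-;k)$, by the K\"unneth theorem.

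We claim that the same holds for
\[
q^{-1}\Big(\bigcup_{\sigma\in L}D'(\sigma)\Big)\longrightarrow q^{-1}\Big(\bigcup_{\sigma\in L}D(\sigma)\Big)
\]
for every subcomplex $L\subset K$. The case $L=\{\emptyset\}$ has just been treated. Otherwise, let $\tau$ be a maximal simplex of $L$. The union for $L$ is obtained by gluing $D(\tau)$ to the union for $L\setminus\{\tau\}$, along the union for the complex of proper faces of $\tau$. Both of these complexes have fewer simplices than $L$. The claim follows by induction from the Mayer--Vietoris sequence and the five lemma.

Taking $L=K$ shows that $q^{-1}(Z')$ is connected, so $\pi_1(Z')\to\pi_1(Z)$ is surjective. Now choose a set $S_i\subset F'_i$ that contains the base point and has exactly one vertex in each component. By what we have proved, both maps in
\[
\pi_1(Z_K\CS)\to\pi_1(Z')\to\pi_1(Z)
\]
are surjective. The composite is injective, because $S_i$ is a retract of $F_i$. Hence both maps are isomorphisms, which proves (1). It follows that $q^{-1}(Z')=\wt{Z'}$, and (2) is the case $L=K$ of the claim.
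\end{proof}

We also use the known fact that $Z_K\CS$ is aspherical if $K$ is flag and the $S_i$ are discrete. Indeed, after choosing a group structure on each $S_i$, it is the classifying space of a graph product kernel \cite[Proposition 6.2]{IKL}; see also \cite{Da}.

\begin{proposition}\label{prop-projection}
Let $k$ be a field, and let $M_1,\dots,M_r$ be the minimal non-faces $M$ with $H_{\ge2}(W_M;k)\ne0$. Suppose that each $W_{M_j}$ is simply-connected, and that each $M_j$ is disjoint from every other minimal non-face $M$ with $\wt H_*(W_M;k)\ne0$. Then the composite
\[
\wt Z\to Z\to W_{M_1}\times\dots\times W_{M_r}
\]
is an isomorphism on $H_*(-;k)$. In particular, $\wt Z$ is $k$-acyclic if $r=0$.
\end{proposition}

\begin{proof}
Let $I$ be the set of $i$ for which $F_i$ is not $k$-acyclic. By Lemma \ref{lem-kunneth}(1), the minimal non-faces of $K_I$ are exactly the $M$ with $\wt H_*(W_M;k)\ne0$. Let $J$ be the union of those other than $M_1,\dots,M_r$. By hypothesis the sets $J,M_1,\dots,M_r$ are pairwise disjoint. Thus
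\[
K_I=K_J*K_{M_1}*\dots*K_{M_r}*\Delta,
\]
where $\Delta$ is the full simplex on the remaining elements of $I$. By Lemma \ref{lem-kunneth}(2), the complex $K_J$ is flag, and the components of $F_i$ are $k$-acyclic for $i\in J$.

For $i\notin I$ let $F'_i$ be the base point. For $i\in J$ let $F'_i=S_i$ be a pointed set with one vertex in each component of $F_i$. For all other $i$ let $F'_i=F_i$. By Proposition \ref{prop-invariance}, $\wt{Z'}\to\wt Z$ is an isomorphism on $H_*(-;k)$. By Lemma \ref{lem-basic}(2),
\[
Z'=Z_{K_J}\CS\times W_{M_1}\times\dots\times W_{M_r}\times\prod_{i\in\Delta}CF_i .
\]
The first factor is aspherical and the last is contractible. So the projection $\wt{Z'}\to\prod_jW_{M_j}$ is a homotopy equivalence, and the proposition follows.
\end{proof}

\subsection{Intersecting non-faces}

The next lemma is due to Hao, Sun and Theriault \cite[Proposition 4.1]{HST} when the $F_i$ are connected. We give a proof that does not use connectivity.

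\begin{lemma}\label{lem-wedge}
If $M$ and $M'$ are distinct minimal non-faces with $M\cap M'\ne\emptyset$, then $W_M\vee W_{M'}$ is a homotopy retract of $Z$.
\end{lemma}

\begin{proof}
Choose $w\in M\cap M'$, and put $N=M\setminus\{w\}$ and $N'=M'\setminus\{w\}$. Neither of $N,N'$ contains the other. Let $P_N=\prod_{i\in N}CF_i$, and let $Q_N\subset P_N$ consist of the points with at least one coordinate in $F_i$. Define $P_{N'}$ and $Q_{N'}$ in the same way. By \eqref{eq-join},
\[
W_M=F_w\times P_N\cup CF_w\times Q_N\simeq\Sigma F_w\wedge Q_N,
\]
and similarly for $M'$.

Let $P=\prod_{i\in N\cup N'}CF_i$, and let $Q\subset P$ consist of the points that project into both $Q_N$ and $Q_{N'}$. A simplex of $K$ that contains $w$ contains neither $N$ nor $N'$. Hence projection to the coordinates in $M\cup M'$ defines a map
\[
Z\to F_w\times P\cup CF_w\times Q\simeq\Sigma F_w\wedge Q .
\]
Inserting base points gives inclusions of $Q_N$ and $Q_{N'}$ in $Q$. By the naturality of \eqref{eq-join}, the composite $W_M\vee W_{M'}\to Z\to\Sigma F_w\wedge Q$ is induced by these inclusions.

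The composite $Q_N\to Q\to Q_N$ is the identity. The composite $Q_N\to Q\to Q_{N'}$ is null-homotopic, since it factors through the contractible space $\prod_{i\in N\cap N'}CF_i$. The same holds with $N$ and $N'$ interchanged. Therefore the pinch map of $\Sigma F_w\wedge Q$, followed by the wedge of the two projections, is a left homotopy inverse of $W_M\vee W_{M'}\to\Sigma F_w\wedge Q$.
\end{proof}

\subsection{The mod $p$ case}

\begin{theorem}\label{thm-modp}
For a prime $p$ the following are equivalent:
\begin{enumerate}
\item $Z$ is aperiodic at $p$;
\item $\wt Z$ is mod $p$ acyclic;
\item $H_{\ge2}(W_M;\Fp)=0$ for every minimal non-face $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Each $W_M^+$ is a retract of $Z$, so it is aperiodic at $p$. It is simply-connected and has category at most $1$. By Theorem \ref{main-cat}(1) it is mod $p$ acyclic, which gives (3). Proposition \ref{prop-projection} with $r=0$ shows that (3) implies (2). If (2) holds, then the homotopy groups of $\wt Z$ are uniquely $p$-divisible, and (1) follows.
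\end{proof}

\subsection{The rational and the $R$-local cases}

\begin{lemma}\label{lem-suspension}
Let $W$ be a suspension with $L(W)$ solvable and $H_{\ge2}(W;\QQ)\ne0$. Then $\wt H_*(W;\QQ)$ is one-dimensional.
\end{lemma}

\begin{proof}
By \eqref{eq-split}, $\wt W$ is equivalent to a wedge of copies of $W^+$ indexed by $\pi_1(\Gamma)$. This is a simply-connected suspension, so it is rationally a wedge of spheres \cite[Theorem 24.5]{FHT}. Hence $L(W)$ is the free graded Lie algebra on the desuspension of $\wt H_*(\wt W;\QQ)$. A free graded Lie algebra on two or more generators is not solvable. Thus $\pi_1(\Gamma)$ is trivial and $\wt H_*(W^+;\QQ)$ is one-dimensional.
\end{proof}

\begin{theorem}\label{thm-cone}
The following are equivalent:
\begin{enumerate}
\item $\wt Z_R$ is a polyGEM;
\item $L(Z)$ is solvable, and $Z$ is aperiodic at every prime not invertible in $R$;
\item every minimal non-face of $K$ is $R$-negligible or $R$-spherical.
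\end{enumerate}
If they hold and $M_1,\dots,M_r$ are the $R$-spherical non-faces, then the projection $\wt Z\to\prod_jW_{M_j}$ is an $R$-local equivalence. In particular, $\wt Z_R$ is a product of $r$ rational spheres.
\end{theorem}

\begin{proof}
Lemma \ref{lem-invariants} shows that (1) implies (2).

Assume (2), and let $M$ be a minimal non-face. By Theorem \ref{thm-modp}, $W_M^+$ is mod $p$ acyclic for every prime $p$ that is not invertible in $R$. Hence $H_{\ge2}(W_M;R)$ is a rational vector space, and so it equals $H_{\ge2}(W_M;\QQ)$. If it is zero, then $M$ is $R$-negligible.

Suppose it is non-zero. Lemma \ref{lem-suspension}, applied to the retract $W_M$ of $Z$, shows that $\wt H_*(W_M;\QQ)$ is one-dimensional. So $W_M\simeq W_M^+$, and $\wt H_*(W_M;R)$ is one copy of $\QQ$ in a degree at least $2$. Let $M'$ be another minimal non-face that meets $M$. By Lemma \ref{lem-wedge}, the suspension $W_M\vee W_{M'}$ is a retract of $Z$. Lemma \ref{lem-suspension} then forces $\wt H_*(W_{M'};\QQ)=0$. Thus $M$ is $R$-spherical, and (3) holds.

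Assume (3). The non-faces with $H_{\ge2}(W_M;\QQ)\ne0$ are exactly $M_1,\dots,M_r$. By Lemma \ref{lem-kunneth}(4) and Proposition \ref{prop-projection}, the map $\wt Z\to\prod_jW_{M_j}$ is an isomorphism in rational homology. Let $p$ be a prime not invertible in $R$. Then $H_{\ge2}(W_M;\Fp)=0$ for every minimal non-face $M$. So $\prod_jW_{M_j}$ is mod $p$ acyclic, and so is $\wt Z$ by Theorem \ref{thm-modp}. Hence the map is an isomorphism in $R$-homology. Both spaces are simply-connected, so it is an $R$-local equivalence. This proves the last statement, and (1) follows.
\end{proof}

\section{Proofs of the main theorems}\label{Main}

In this section $F_i$ is again the homotopy fibre of $A_i\to X_i$. We put $Y=Z_K\XA$ and $Z=Z_K\CF$.

\begin{lemma}\label{lem-necessary}
Suppose that $L(Y)$ is solvable and that $Y$ is aperiodic at every prime not invertible in $R$. Then every minimal non-face of $K$ is $R$-negligible or $R$-spherical.
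\end{lemma}

\begin{proof}
The $X_i$ are retracts of $Y$, so they are aperiodic at these primes. By Proposition \ref{prop-fibration}, so is $Z$. By the same proposition, $L(Z)$ is a subalgebra of $L(Y)$. Now apply Theorem \ref{thm-cone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (3). The sets $M_1,\dots,M_r$ are pairwise disjoint. Let $K'\supset K$ be the complex on $[m]$ that has exactly these minimal non-faces. By Lemma \ref{lem-basic}(2),
\begin{equation}\label{eq-Kprime}
Z_{K'}\XA=\prod_{j=1}^rZ_{K_{M_j}}\XA\times\prod_{i\notin M_1\cup\dots\cup M_r}X_i ,
\end{equation}
and $Z_{K'}\CF\simeq\prod_jW_{M_j}$. By Proposition \ref{prop-fibration}, the inclusion $K\subset K'$ induces a map of fibrations of universal covers over $\prod_i\wt X_i$. On fibres it is the projection $\wt Z\to\prod_jW_{M_j}$, which is an $R$-local equivalence by Theorem \ref{thm-cone}. So it is an $R$-local equivalence on total spaces.

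Let $B_j$ be the $R$-localisation of the universal cover of $Z_{K_{M_j}}\XA$. Localisation preserves fibrations of simply-connected spaces, so Proposition \ref{prop-fibration} gives a homotopy fibration
\[
(W_{M_j})_R\to B_j\to\prod_{i\in M_j}(\wt X_i)_R .
\]
Its fibre is a rational sphere by Lemma \ref{lem-kunneth}(4). This proves (3).

The conditions in (1) and (2) are sufficient by (3) and Lemma \ref{lem-closure}. Conversely, suppose that $\wt Y_R\in\C$. Each $(\wt X_i)_R$ is a retract of $\wt Y_R$, so it belongs to $\C$. Since $\C\subset\G$, Lemmas \ref{lem-invariants} and \ref{lem-necessary} show that every minimal non-face is $R$-negligible or $R$-spherical. This proves (1).

If some non-face is $R$-spherical, then by Theorem \ref{thm-cone} and Proposition \ref{prop-fibration} a homotopy group of $\wt Y_R$ contains $\QQ$. When $R\ne\QQ$, such a group is not a finitely generated $R$-module. This proves (2).
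\end{proof}

\begin{proof}[Proof of Theorem \ref{main-p}]
Consider the fibration $\wt Z\to\wt Y\to\prod_i\wt X_i$ of simply-connected spaces. Condition (1) holds if and only if $\wt Z$ is mod $p$ acyclic. Condition (2) holds if and only if $Z$ is aperiodic at $p$. So the three conditions are equivalent by Theorem \ref{thm-modp}.

Suppose that $\Omega^s\wt Y$ is a polyGEM. Then so are its retracts $\Omega^s\wt X_i$. Looping only shifts periodic homotopy groups, so $Y$ and the $X_i$ are aperiodic at all primes by Lemma \ref{lem-invariants}. Hence (2), and therefore (3), holds for all primes.

Conversely, if (3) holds for all primes, then $\wt Z$ is a rational space by Theorem \ref{thm-modp}. So $\Omega^s\wt Z$ is a GEM. If the $\Omega^s\wt X_i$ are polyGEMs, then the $s$-fold looping of the fibration above shows that $\Omega^s\wt Y$ is a polyGEM.
\end{proof}

We now specialise to the setting of \cite{IKL}.

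\begin{corollary}\label{cor-equal}
Let all the pairs be equal to $(X,A)$, and let $F$ be the homotopy fibre of $A\to X$. Let $\C$ be one of $\overline\F,\overline\K,\overline\PP,\G$. Then $\wt Y\in\C$ if and only if $\wt X\in\C$ and one of the following holds:
\begin{enumerate}
\item $K$ is a simplex;
\item $F$ is acyclic;
\item the components of $F$ are acyclic and $K$ is flag;
\item $\wt H_*(F;\Z)\cong\QQ$ and the minimal non-faces of $K$ are pairwise disjoint.
\end{enumerate}
For $\C=\F_\Z,\K_\Z$ or $\PP_\Z$ the same is true with (4) omitted.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $R=\Z$, and let $M$ be a minimal non-face. If $F$ is disconnected, then $W_M$ is not mod $p$ acyclic, so $M$ is not $\Z$-spherical. By Lemma \ref{lem-kunneth}, it is $\Z$-negligible exactly when $|M|=2$ and the components of $F$ are acyclic.

If $F$ is connected, then $M$ is $\Z$-negligible exactly when $F$ is acyclic. Moreover, $\wt H_*(W_M;\Z)\cong\QQ$ exactly when $F$ is mod $p$ acyclic for all $p$ and $\wt H_*(F;\QQ)$ is one-dimensional. This says that $\wt H_*(F;\Z)\cong\QQ$, and in that case no $W_{M'}$ is rationally acyclic.
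\end{proof}

\begin{remark}
In \cite{IKL} the class $\PP$ is defined by taking retracts before passing to universal covers. Theorem \ref{main}(2) also holds in that formulation. Necessity is unchanged. For sufficiency, let $X_i$ be a retract of a space $X_i'$ whose universal cover has a finite tower of finite type. Pull $Y\to\prod_iX_i$ back along the retractions. The resulting space retracts onto $Y$, and its universal cover is equivalent to $\prod_i\wt{X_i'}$.
\end{remark}

For $B\in\overline\PP$, let $\ell(B)$ be the least length of a tower of a simply-connected space that has $B$ as a retract.

\begin{corollary}\label{cor-length}
Suppose that $\wt Y_R\in\overline\PP$, and put $l=\max_i\ell((\wt X_i)_R)$. Then $l\le\ell(\wt Y_R)\le l+2$. If no minimal non-face is $R$-spherical, then $\ell(\wt Y_R)=l$. The upper bound is sharp.
\end{corollary}

\begin{proof}
The lower bound holds because each $(\wt X_i)_R$ is a retract of $\wt Y_R$. A product of towers of length at most $l$ has length at most $l$, and $\ell(B_j)\le l+2$ by the proof of Lemma \ref{lem-closure}. So the upper bound and the equality follow from Theorem \ref{main}(3).

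For sharpness, let $K$ consist of two isolated vertices, with the pairs $(D^1,S^0)$ and $(CS^1_\QQ,S^1_\QQ)$. Then $l=0$ and $Y\simeq S^2_\QQ$. This space has a non-zero Whitehead product, so it is not a retract of a GEM. Hence $\ell(Y)=2$.
\end{proof}

\begin{example}\label{ex-all}
Let $K$ be any complex, with maximal simplices $\sigma_1,\dots,\sigma_t$, and choose distinct primes $p_1,\dots,p_t$. Put $G_i=\bigoplus_{j:\,i\in\sigma_j}\Z/p_j$ and $(X_i,A_i)=(K(G_i,2),*)$. Then $F_i=K(G_i,1)$ is connected and not acyclic. It has non-zero reduced homology over a prime field $k$ only if $k=\mathbb F_{p_j}$ with $i\in\sigma_j$. A non-face lies in no $\sigma_j$, so every minimal non-face is $\Z$-negligible. Thus $Z_K(\underline X,*)\simeq\prod_iK(G_i,2)$.
\end{example}

\begin{example}
For the real moment-angle complex $Z_K(D^1,S^0)$ we have $W_M\simeq S^{|M|-1}$. By Theorem \ref{main}, the rationalisation of its universal cover is elliptic if and only if each minimal non-face with at least three elements is disjoint from all other minimal non-faces. The case in which all minimal non-faces have at least three elements is due to Kim \cite{Kim}.
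\end{example}

\section{Towers for the polyhedral product itself}\label{Itself}

We keep the notation $Y$ and $Z$. Every space in $\N$ is a connected nilpotent polyGEM, and $\N$ is closed under retracts and finite products.

For a minimal non-face $M$, the homotopy fibration
\begin{equation}\label{eq-M}
W_M\to Z_{K_M}\XA\to\prod_{i\in M}X_i
\end{equation}
is the external fibrewise join of the fibrations $F_i\to A_i\to X_i$. Hence $\pi_1(X_i)$ acts on $\wt H_*(W_M;\QQ)$ through the tensor factor $\wt H_*(F_i;\QQ)$.

\begin{proof}[Proof of Theorem \ref{main-nil}]
Suppose that $Y\in\N$. Condition (1) holds because the $X_i$ are retracts of $Y$. By Lemmas \ref{lem-invariants} and \ref{lem-necessary}, every minimal non-face is $\Z$-negligible or $\Z$-spherical. In the first case $W_M$ is a wedge of circles, by \eqref{eq-split}. In the second it is a rational sphere.

The group $\pi_1(Z)$ embeds in the nilpotent group $\pi_1(Y)$, so $S^1\vee S^1$ is not a retract of $Z$. This gives (2). By Lemma \ref{lem-wedge}, it also shows that two non-faces with $W_M\simeq S^1$ are disjoint. Together with the definition of a spherical non-face, this gives (3).

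The total space and the base of \eqref{eq-M} are nilpotent, and the fibre is connected. Hence the fundamental group of the base acts nilpotently on the homology of the fibre \cite[Chapter II, Sections 4 and 5]{BK}. If $W_M$ is not contractible, then $\wt H_*(W_M;\QQ)$ is one-dimensional, so the action on it is trivial. This gives (4).

Conversely, assume (1)--(4). Let $M_1,\dots,M_r$ be the minimal non-faces for which $W_M$ is not contractible, and let $K'\supset K$ be the complex with exactly these minimal non-faces. We claim that $Z\to Z_{K'}\CF$ is a homotopy equivalence.

In both $K$ and $K'$ every minimal non-face is $\Z$-negligible or $\Z$-spherical, and the spherical ones are the same. By Theorem \ref{thm-cone}, the map is an equivalence on universal covers. Let $I$ be the set of $i$ for which $F_i$ is disconnected, and put $S_i=\pi_0(F_i)$. By Proposition \ref{prop-invariance}(1), the two fundamental groups are those of $Z_{K_I}\CS$ and $Z_{K'_I}\CS$. Every minimal non-face $M\subset I$ of $K$ has $\wt H_*(W_M;\QQ)\ne0$, so it is one of the $M_j$. Hence $K_I=K'_I$, and the claim follows.

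By Proposition \ref{prop-fibration}, $Y\simeq Z_{K'}\XA$, which is a product as in \eqref{eq-Kprime}. It remains to show that the total space of \eqref{eq-M} lies in $\N$ for $M=M_j$. By (1), the base is a retract of a space $B'$ with a finite tower. Pull \eqref{eq-M} back along the retraction to obtain a fibration $T'\to B'$. The original total space is a retract of $T'$.

The fibre is $S^1$ or $S^n_\QQ$. By (4), each monodromy map has degree one, and so is homotopic to the identity. As the fibre is simple, $\pi_1(T')$ acts trivially on its homotopy groups. Therefore the Moore--Postnikov factorisation of $T'\to B'$ consists of at most two principal fibrations, classified by maps to simply-connected Eilenberg--MacLane spaces. Thus $T'$ has a finite tower, as required.
\end{proof}

\begin{example}
Let $K$ consist of two isolated vertices, with the pairs $(\mathbb RP^\infty,*)$ and $(K(\QQ,2),*)$. Then $Y=\mathbb RP^\infty\vee K(\QQ,2)$, with $F_1\simeq S^0$ and $F_2\simeq S^1_\QQ$. The unique minimal non-face is $\Z$-spherical, so $\wt Y\in\overline\F$ by Theorem \ref{main}. However, $\pi_1(\mathbb RP^\infty)$ interchanges the components of $F_1$, so $Y\notin\N$ by Theorem \ref{main-nil}.
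\end{example}

\end{document}
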